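\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tensor}{\otimes}
\newcommand{\iso}{\simeq}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{theoreml}{Theorem}
\renewcommand{\thetheoreml}{\Alph{theoreml}}
\newtheorem*{prop}{Proposition}
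\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\numberwithin{equation}{subsection}

\begin{document}

\title[Equivariant minimal resolutions]
{Equivariant minimal resolutions of determinantal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $A$ be the ring defined by the $t\times t$ minors of a generic
  $m\times n$ matrix over a commutative ring $k$, where $2\le t<m\le n$.
  When $k=\Q$, Lascoux described a minimal free resolution of $A$ which
  is equivariant for $\GL_m\times\GL_n$. We prove that $A$ has an
  equivariant minimal free resolution if and only if $(n-t)!$ is
  invertible in $k$. It follows that the only generic determinantal rings
  with such a resolution over $\Z$ are those resolved by the complexes of
  Koszul, Eagon--Northcott and Gulliksen--Neg\aa rd.
\end{abstract}

\maketitle

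\section{Introduction}

Let $V$ and $W$ be free modules of ranks $m\le n$ over a non-zero
commutative ring $k$, and let $G$ be the group scheme
$\GL(V)\times\GL(W)$. All $G$-modules are taken to be rational. Put
$S=\Sym(V\tensor W)=k[x_{ij}]$, let $S_+$ be the ideal generated by the
variables, and let $A=S/I_t$, where $I_t$ is generated by the $t\times t$
minors of $(x_{ij})$. An \emph{equivariant minimal resolution} of $A$ is an
exact sequence
\begin{equation*}
  \cdots\to S\tensor E_2\to S\tensor E_1\to S\tensor E_0\to A\to 0
\end{equation*}
of graded $S$-modules and $G$-equivariant maps, in which each $E_i$ is a
graded $G$-module, finitely generated and projective over $k$, and $E_{i+1}$
is mapped into $S_+\tensor E_i$. Equivariance makes the resolution
independent of bases, so that it can be applied to a map of vector bundles.

Over $\Q$ such a resolution exists by complete reducibility, and its terms
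were found by Lascoux \cite{Las}. For $t=1$ and $t=m$ it exists over every
ring: one takes the Koszul complex and the Eagon--Northcott complex
\cite{EN}. We settle the question of existence in all remaining cases.

\begin{theoreml}\label{thm:main}
  Let $2\le t<m\le n$. Then $A$ has an equivariant minimal resolution if
  and only if $(n-t)!$ is invertible in $k$. When the resolution exists,
  it is unique up to a unique equivariant isomorphism of resolutions.
\end{theoreml}

Thus $\Z[1/(n-t)!]$ is the smallest subring of $\Q$ over which Lascoux's
resolution has an equivariant form. Taking $k=\Z$ gives:

\begin{cor}
  Let $1\le t\le m\le n$. There is an equivariant minimal resolution over
  $\Z$ if and only if $t=1$, or $t=m$, or $m=n=t+1$.
\end{cor}

In the third case the resolution is that of Gulliksen and Neg\aa rd
\cite{GN}.

The two directions of Theorem \ref{thm:main} come from the next two
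results, in which we again assume $2\le t<m\le n$. The module $E_i$ is
necessarily $\Tor_i^S(A,k)$; we write $E_{i,d}$ for the part of degree $d$
of this Tor module. The resolution is built one step at a time, and the
first result shows that the obstructions lie in groups which vanish.

\begin{theoreml}\label{thm:vanishing}
  Suppose that $(n-t)!$ is invertible in $k$. Then each $E_{i,d}$ is free
  over $k$. If $i'\ge i$ and $(i',d')\ne(i,d)$, then
  \begin{equation*}
    \Ext^j_G(E_{i,d},\,S_{d-d'}\tensor E_{i',d'})=0
    \quad\text{for all $j\ge0$.}
  \end{equation*}
\end{theoreml}

For the converse we may suppose that $k$ is an algebraically closed field.
Then $A$ has a minimal graded free resolution $F$. Say that a closed
subgroup $H\le G$ \emph{acts on} $F$ if the $F_i$ can be made into graded
$H$-modules so that the multiplication maps $S\tensor F_i\to F_i$, the
differentials and the augmentation are equivariant. This asks less than our
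first definition, since the generators of $F_i$ need not span an $H$-stable
subspace.

\begin{theoreml}\label{thm:obstruction}
  Let $k$ be algebraically closed of characteristic $p$, with
  $0<p\le n-t$.
  \begin{enumerate}
  \item[(a)] $A$ has no equivariant minimal resolution.
  \item[(b)] If $p$ is odd, then $G$ does not act on $F$.
  \item[(c)] If $p>t$, there is a subgroup of order $p$ in $\SL(V)$ which
    does not act on $F$.
  \end{enumerate}
\end{theoreml}

Theorem \ref{thm:vanishing} is proved in \ref{sub:vanishing}, by comparing
two filtrations of $E_{i,d}$, one obtained from a Grassmannian of $V$ and
one from a Grassmannian of $W$. The resolution is constructed in
\ref{sub:construction}. Theorem \ref{thm:obstruction} is proved in section
\ref{sec:small}. An action on $F$ forces the Koszul complex of $A$ to be
equivariantly quasi-isomorphic to its homology. For (c), we exhibit in
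section \ref{sec:planes} a direct summand which is represented by a bounded
complex of free modules for a group of order $p$, but which has a homology
group of dimension prime to $p$. The primes $p\le t$ are handled by taking
the fibre of $F$ at a matrix of rank $t+1-p$.

The search for a characteristic-free version of Lascoux's resolution has a
long history; see \cite{Rob} and \cite[Ch.~6]{Wey}. Without the requirement
of equivariance, the answer over $\Z$ is known. A minimal resolution was
constructed for $t=m-1$ by Akin, Buchsbaum and Weyman \cite{ABW1}; one
exists for $t=m-2$ by work of Hashimoto and Kurano \cite{HK,Has2}; and
Hashimoto \cite{Has1} showed that none exists for $2\le t\le m-3$, because a
Betti number jumps in characteristic $3$. The obstruction in Theorem
\ref{thm:obstruction} is of another kind. It is already present for $t=m-1$,
where the Betti numbers do not depend on the characteristic, and it shows
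that for $2\le t=m-1$ and $n>m$ the integral resolution of \cite{ABW1}
cannot be made equivariant. Equivariant resolutions which are not required
to be minimal were studied by Hashimoto \cite{Has3} using tilting modules;
for finite groups, see \cite[\S2]{BRSW}. Finally, the minimal complexes
produced by the geometric method of Kempf, Lascoux and Weyman are
equivariant when the group is linearly reductive \cite[\S5.4]{Wey}. By
Theorem \ref{thm:obstruction}, this fails for reductive groups in every
positive characteristic.

\section{Partitions}

\subsection{}\label{sub:partitions}
Throughout, $r=t-1$. Until the end of \ref{sub:filtrations} we assume only
that $2\le t\le\min(m,n)$, so that $V$ and $W$ may be interchanged.

We identify a partition $\mu$ with its diagram, and write $|\mu|$ for its
size, $\mu'$ for its conjugate, and $s(\mu)$ for the number of boxes on its
diagonal. With $s=s(\mu)$, put
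\begin{equation*}
  \mu^+=(\mu_1,\dots,\mu_s,\underbrace{s,\dots,s}_{r},
  \mu_{s+1},\mu_{s+2},\dots),
  \qquad \mu^\dagger=(\mu')^+.
\end{equation*}
The conjugate of $\mu^\dagger$ is
$(\mu_1+r,\dots,\mu_s+r,\mu_{s+1},\dots)$.

Let $\cP$ be the set of partitions with at most $m-r$ rows and at most $n-r$
columns. If $\mu\in\cP$, then $\mu^+$ has at most $m$ rows and $\mu^\dagger$
has at most $n$ rows. Set
\begin{equation*}
  \cP_{i,d}=\{\mu\in\cP \mid |\mu|=i,\ \ |\mu|+rs(\mu)=d\}.
\end{equation*}
These sets index the terms of Lascoux's resolution.

\subsection{}\label{sub:combinatorics}
We need two properties of the map $\mu\mapsto\mu^+$.

\begin{lem}
  Let $\mu,\nu\in\cP$.
  \begin{enumerate}
  \item[(a)] If $\nu^+\subset\mu^+$, then $\nu\subset\mu$.
  \item[(b)] Let $r=1$, and let $p$ be a prime with $m,n\le p+1$. Suppose
    that $\mu^+$ and $\nu^+$ have the same size, that $\mu^+\le\nu^+$ in
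    the dominance order, and that the sequences $(\mu_i^+-i)_{i=1}^m$ and
    $(\nu_i^+-i)_{i=1}^m$ agree modulo $p$ up to order. Then
    $s(\mu)\le s(\nu)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  The partitions $\mu$ and $\mu^+$ have the same diagonal. Each diagonal
  box has the same arm length in both, and its leg is longer by $r$ in
  $\mu^+$. Containment of partitions can be tested on the diagonal boxes
  and their arms and legs, and (a) follows.

  For (b), let $N_c(\lambda)$ be the number of boxes $(i,j)$ of $\lambda$
  with $j-i\equiv c \pmod p$. If $\lambda$ has at most $m$ rows, counting
  row by row gives
  \begin{equation*}
    N_c(\lambda)-N_{c+1}(\lambda)
    =\#\{1\le i\le m\mid \lambda_i-i\equiv c\}
     -\#\{1\le i\le m\mid -i\equiv c\}.
  \end{equation*}
  So $N_c(\mu^+)-N_c(\nu^+)$ does not depend on $c$, and it is $0$ since
  the sizes agree. Now $\mu^+$ has at most $p$ columns and at most $p+1$
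  rows. Hence $N_0(\mu^+)=s(\mu)+\epsilon(\mu)$, where $\epsilon(\mu)$ is
  $1$ if $\mu^+$ has $p+1$ rows and is $0$ otherwise; the same holds for
  $\nu$. Since $\mu^+\le\nu^+$, the partition $\mu^+$ has at least as many
  rows as $\nu^+$. Thus $\epsilon(\mu)\ge\epsilon(\nu)$, and
  $s(\mu)\le s(\nu)$.
\end{proof}

\section{The general linear group}

In this section $k$ is an algebraically closed field.

\subsection{}\label{sub:cauchy}
Let $\nabla_\lambda$ and $\Delta_\lambda$ be the Schur and Weyl functors of
highest weight $\lambda$. Thus $\nabla_{(d)}=\Sym^d$, while
$\Delta_{(d)}=D^d$ is the divided power. The modules $\nabla_\lambda V$ and
$\Delta_\lambda V$ have the same character, and every entry of each of their
weights lies between $\lambda_m$ and $\lambda_1$.

We use the Cauchy filtrations \cite[III.1.4, III.2.4]{ABW2}. For vector
bundles $M$ and $N$, the bundles $\Sym^d(M\tensor N)$ and
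$\Wedge^d(M\tensor N)$ have natural filtrations with one factor for each
partition $\lambda$ of $d$. The factors are, respectively,
\begin{equation*}
  \nabla_\lambda M\tensor\nabla_\lambda N
  \qquad\text{and}\qquad
  \nabla_\lambda M\tensor\Delta_{\lambda'}N.
\end{equation*}

\subsection{}\label{sub:ext}
Lemma \ref{sub:combinatorics} has the following consequences for
$\GL(V)$-modules.

\begin{prop}
  Let $\mu,\nu\in\cP$.
  \begin{enumerate}
  \item[(a)] If
    $\Ext^j_{\GL(V)}(\Delta_{\mu^+}V,\,S_e\tensor\nabla_{\nu^+}V)\ne0$ for
    some $j$ and $e$, then $\nu\subset\mu$.
  \item[(b)] Suppose that $r=1$ and that $(m-t)!\,(n-t)!\ne0$ in $k$. If
    there is a non-zero homomorphism
    $\nabla_{\nu^+}V\to\nabla_{\mu^+}V$, then $s(\mu)\le s(\nu)$.
  \end{enumerate}
\end{prop}

\begin{proof}
  As a $\GL(V)$-module, $S_e$ is a direct sum of tensor products of
  symmetric powers of $V$. So $S_e\tensor\nabla_{\nu^+}V$ has a filtration
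  with factors $\nabla_\lambda V$ \cite[II.4.21]{Jan}, and Pieri's rule for
  characters shows that each such $\lambda$ contains $\nu^+$. The groups
  $\Ext^j_{\GL(V)}(\Delta_\kappa V,\nabla_\lambda V)$ all vanish for
  $\kappa\ne\lambda$ \cite[II.4.13]{Jan}. Hence $\nu^+\subset\mu^+$, and
  (a) follows from Lemma \ref{sub:combinatorics}(a).

  In (b), the simple socle of $\nabla_{\mu^+}V$ is a composition factor of
  $\nabla_{\nu^+}V$. In characteristic $0$ this gives $\mu=\nu$. In
  characteristic $p$ we have $m,n\le p+1$, and the linkage principle
  \cite[II.6.13]{Jan} says that $\mu^+\le\nu^+$ and that the two weights
  are conjugate under the dot action of the affine Weyl group. So Lemma
  \ref{sub:combinatorics}(b) applies.
\end{proof}

\subsection{}\label{sub:bott}
Let $X$ be the Grassmannian of $r$-dimensional quotients of $V$, with
tautological sequence
\begin{equation*}
  0\to\cR\to V\tensor\cO_X\to\cQ\to0.
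\end{equation*}
The next result says that Bott's theorem holds for the bundles which concern
us. Its proof adapts the argument of Demazure \cite{Dem}, with
$\mathbb{P}^r$-bundles in place of $\mathbb{P}^1$-bundles.

\begin{prop}
  Suppose that $(n-t)!\ne0$ in $k$, and let $\lambda$ be a partition with
  at most $m-r$ rows and at most $n$ columns. If $\lambda'=\mu^\dagger$
  with $\mu\in\cP$, then the only non-zero cohomology group of
  $\nabla_\lambda\cR$ is
  \begin{equation*}
    H^{rs(\mu)}(X,\nabla_\lambda\cR)\iso\nabla_{\mu^+}V.
  \end{equation*}
  If there is no such $\mu$, all the cohomology of $\nabla_\lambda\cR$
  vanishes.
\end{prop}

\begin{proof}
  Let $Y$ be the variety of complete flags in $V$, and let
  $\cL_1,\dots,\cL_m$ be the factors of the tautological flag, numbered so
  that $\cL_1$ is a quotient of $V\tensor\cO_Y$. For $\gamma\in\Z^m$ put
  $H^j(\gamma)=H^j(Y,\bigotimes_i\cL_i^{\gamma_i})$. By Kempf's theorem
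  \cite[II.4.5]{Jan}, a partition $\gamma$ has $H^0(\gamma)=\nabla_\gamma V$
  and no higher cohomology. The same theorem on the fibres of $Y\to X$
  gives $H^j(X,\nabla_\lambda\cR)=H^j(0^r,\lambda)$.

  Suppose that the entries of $\gamma$ in positions $l,\dots,l+r$ are
  $(c^r,u)$. Let $\pi:Y\to Y'$ be the map which forgets the flag inside the
  corresponding subquotient $\cB$ of rank $r+1$. It factors through the
  bundle of lines in $\cB$, on which $\cL_{l+r}$ is $\cO(-1)$. Therefore
  \begin{equation*}
    \mathbf{R}\pi_*\cL_{l+r}^{u-c}=
    \begin{cases}
      0 & \text{if $1\le u-c\le r$,}\\
      (D^x\cB\tensor\det\cB)[-r] & \text{if $u-c=r+1+x$ with $x\ge0$.}
    \end{cases}
  \end{equation*}
  In the first case $H^*(\gamma)=0$. In the second, if $x\le n-t$ then
  $D^x\cB\iso\Sym^x\cB=\mathbf{R}\pi_*\cL_l^x$, and the projection formula
  gives
  \begin{equation}\label{eq:move}
    H^j(\dots,c^r,u,\dots)\iso H^{j-r}(\dots,u-r,(c+1)^r,\dots).
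  \end{equation}

  Let $s$ be the number of indices $l$ with $\lambda_l\ge l+r$. For
  $l=1,\dots,s$ in turn, apply \eqref{eq:move} with $c=l-1$ and
  $u=\lambda_l$; this is allowed because $x=\lambda_l-l-r\le n-t$. We get
  \begin{equation*}
    H^j(0^r,\lambda)\iso
    H^{j-rs}(\lambda_1-r,\dots,\lambda_s-r,s^r,\lambda_{s+1},\dots).
  \end{equation*}
  Here $\lambda_{s+1}\le s+r$. If $\lambda_{s+1}>s$, we are in the first
  case above and the cohomology vanishes. The condition
  $\lambda_{s+1}\le s$ holds exactly when $\lambda'=\mu^\dagger$ for some
  $\mu\in\cP$, namely
  $\mu=(\lambda_1-r,\dots,\lambda_s-r,\lambda_{s+1},\dots)$. Then
  $s=s(\mu)$, and the last weight displayed is the partition $\mu^+$.
\end{proof}

\section{Koszul homology and the equivariant resolution}

\subsection{}\label{sub:koszul}
Put $U=V\tensor W$. For a graded $S$-module $M$ with a compatible
$G$-action, the Koszul complex $K(M)=\Wedge^\bullet U\tensor M$ is a complex
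of graded $G$-modules with homology $\Tor^S_*(M,k)$. We write $K=K(A)$, and
$K_{(d)}$ for its part of internal degree $d$; thus $H_i(K_{(d)})=E_{i,d}$.
Since $A$ has a basis of standard monomials \cite[Ch.~4]{BV}, $K_{(d)}$ is a
bounded complex of finite free $k$-modules, and its formation commutes with
change of rings.

Suppose that $k$ is an algebraically closed field. We recall the geometric
description of $K$; see \cite[Ch.~5, 6]{Wey}. In the Cauchy filtration of
$S_d$, the ideal $I_t$ accounts for the partitions with more than $r$ rows.
Comparing with the Cauchy filtration of $\Sym^d(\cQ\tensor W)$ and using
Kempf's theorem, one finds that $\Sym^d(\cQ\tensor W)$ has space of sections
$A_d$ and no higher cohomology. Hence the exact sequence
\begin{equation*}
  0\to\Wedge^d(\cR\tensor W)\to\Wedge^dU\tensor\cO_X\to
  \Wedge^{d-1}U\tensor(\cQ\tensor W)\to\cdots\to\Sym^d(\cQ\tensor W)\to0
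\end{equation*}
is an equivariant resolution of $\Wedge^d(\cR\tensor W)$ by acyclic bundles,
and its complex of sections is $K_{(d)}$. Thus, equivariantly,
\begin{equation}\label{eq:geometric}
  K_{(d)}\iso\RG\bigl(X,\Wedge^d(\cR\tensor W)\bigr)[d].
\end{equation}
This formula is also true for $t=1$, when $A=k$ and $X$ is a point.

\subsection{}\label{sub:filtrations}
We can now describe $E_{i,d}$ in two ways.

\begin{prop}
  Let $k$ be an algebraically closed field.
  \begin{enumerate}
  \item[(a)] If $(n-t)!\ne0$ in $k$, then $E_{i,d}$ has a filtration with
    one factor for each $\mu\in\cP_{i,d}$, this factor being a subquotient
    of $\nabla_{\mu^+}V\tensor\Delta_{\mu^\dagger}W$.
  \item[(b)] If $(m-t)!\ne0$ in $k$, the same holds with the modules
    $\Delta_{\mu^+}V\tensor\nabla_{\mu^\dagger}W$.
  \item[(c)] If both hypotheses hold, the factors in (a) and (b) are the
    whole of the stated modules.
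  \end{enumerate}
\end{prop}

\begin{proof}
  By \eqref{eq:geometric}, the Cauchy filtration of $\Wedge^d(\cR\tensor W)$
  gives a spectral sequence of $G$-modules converging to $E_{i,d}$ in total
  degree $d-i$. A factor $\nabla_\lambda\cR\tensor\Delta_{\lambda'}W$ is
  zero unless $\lambda$ has at most $m-r$ rows and at most $n$ columns. So
  by Proposition \ref{sub:bott}, the non-zero terms on the first page are
  the modules $\nabla_{\mu^+}V\tensor\Delta_{\mu^\dagger}W$, in total degree
  $rs(\mu)$, for $\mu\in\cP$ with $|\mu|+rs(\mu)=d$. This proves (a).
  Interchanging $V$ with $W$, and $\mu$ with $\mu'$, gives (b).

  For (c) it is enough, by symmetry, to show that this spectral sequence
  degenerates. The differentials raise total degree by $1$, so they vanish
  if $r\ge2$. If $r=1$, consider the first page carrying a non-zero
  differential. Restricting that differential to $\GL(V)$ gives a non-zero
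  map $\nabla_{\nu^+}V\to\nabla_{\mu^+}V$ with $s(\mu)=s(\nu)+1$, contrary
  to Proposition \ref{sub:ext}(b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:vanishing}}\label{sub:vanishing}
From now on $2\le t<m\le n$. Thus $(m-t)!$ is invertible whenever $(n-t)!$
is.

Suppose first that $k$ is an algebraically closed field. Filter $E_{i,d}$ as
in part (b) of Proposition \ref{sub:filtrations}, and $E_{i',d'}$ as in part
(a). By part (c), if
\begin{equation*}
  \Ext^*_{\GL(V)}(E_{i,d},\,S_{d-d'}\tensor E_{i',d'})\ne0,
\end{equation*}
then Proposition \ref{sub:ext}(a) applies to some $\mu\in\cP_{i,d}$ and
$\nu\in\cP_{i',d'}$, and gives $\nu\subset\mu$. As
$|\nu|=i'\ge i=|\mu|$, we get $\nu=\mu$ and $(i',d')=(i,d)$, which was
excluded. So these groups vanish. The Lyndon--Hochschild--Serre spectral
sequence for the normal subgroup $\GL(V)$ \cite[I.6.6]{Jan} then gives the
vanishing for $G$. Since cohomology commutes with field extensions, the
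theorem holds over every field.

Next let $k_0=\Z[1/(n-t)!]$. By Proposition \ref{sub:filtrations}(c), the
homology of $K_{(d)}$ has the same dimensions over $\Q$ and over each residue
field $\F_p$ of $k_0$. Hence the modules $E_{i,d}$ over $k_0$ are free, and
their formation commutes with every change of rings. Let
\begin{equation*}
  N=E_{i,d}^*\tensor S_{d-d'}\tensor E_{i',d'},
\end{equation*}
formed over $k_0$, and let $H^j=H^j(G_{k_0},N)$. For each $k_0$-algebra $k$
the Ext group in the theorem is $H^j(G_k,N\tensor k)$, and there is an exact
sequence \cite[I.4.18]{Jan}
\begin{equation*}
  0\to H^j\tensor k\to H^j(G_k,N\tensor k)\to\Tor_1^{k_0}(H^{j+1},k)\to0.
\end{equation*}
The case $k=\Q$ shows that each $H^j$ is a torsion module. The cases
$k=\F_p$ show that $H^j$ is torsion free for $j\ge1$, and $H^0\subset N$ is
torsion free as well. So every $H^j$ is $0$, and the same sequence gives the
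result for all $k$. \qed

\subsection{}\label{sub:lifting}
The following lemma lets us lift generators equivariantly. Here $k$ is any
commutative ring.

\begin{lem}
  Let $M$ be a non-negatively graded $S$-module with a compatible
  $G$-action, let $E$ be a $G$-module, and fix $d$. Suppose that
  \begin{equation*}
    \Ext^*_G\bigl(E,\,S_{d-d'}\tensor\Tor_l^S(M,k)_{d'}\bigr)=0
    \quad\text{whenever $(l,d')\ne(0,d)$.}
  \end{equation*}
  Then $\Ext^*_G(E,(S_+M)_d)=0$.
\end{lem}

\begin{proof}
  Call a bounded complex $C$ of $G$-modules \emph{orthogonal} to $E$ if
  $\mathbf{R}\!\Hom_G(E,C)=0$. This property is preserved by extensions and
  by quasi-isomorphisms, and it holds for $C$ if it holds for each homology
  module of $C$.

  The Koszul complex of the elements $x_{ij}\tensor1-1\tensor x_{ij}$ is a
  resolution of $S$ over $S\tensor S$, and it splits as a complex of modules
  for the second copy of $S$. Tensoring with $M$ gives an equivariant
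  resolution $S\tensor\Wedge^\bullet U\tensor M$ of $M$. Let $P$ be its part
  of internal degree $d$, and let $P'$ be the kernel of the surjection
  $P\to M_d\to\Tor_0^S(M,k)_d$. Then $P'$ is quasi-isomorphic to
  $(S_+M)_d$.

  Filter $P'$ by the degree $e$ in the first tensor factor. For $e\ge1$ the
  associated quotient is $S_e\tensor K(M)_{(d-e)}$. For $e=0$ it is the
  kernel of $K(M)_{(d)}\to\Tor_0^S(M,k)_d$. The homology modules of these
  quotients are the modules $S_{d-d'}\tensor\Tor_l^S(M,k)_{d'}$ with
  $(l,d')\ne(0,d)$. Hence $P'$ is orthogonal to $E$.
\end{proof}

\subsection{Construction of the resolution}\label{sub:construction}
Suppose that $(n-t)!$ is invertible in $k$, and put
$E_i=\bigoplus_dE_{i,d}$. We prove the existence and uniqueness assertions
of Theorem \ref{thm:main}.

Start with $Z_0=A$. Suppose we have a non-negatively graded $S$-module $Z_i$
with a compatible $G$-action, such that $\Tor_l^S(Z_i,k)\iso E_{i+l}$ for all
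$l\ge0$. Theorem \ref{thm:vanishing} and Lemma \ref{sub:lifting} give
$\Ext^*_G(E_{i,d},(S_+Z_i)_d)=0$. Hence each sequence
\begin{equation}\label{eq:generators}
  0\to(S_+Z_i)_d\to(Z_i)_d\to E_{i,d}\to0
\end{equation}
has exactly one equivariant splitting. These splittings define an
equivariant map $S\tensor E_i\to Z_i$, which is surjective by the graded form
of Nakayama's lemma. Its kernel $Z_{i+1}$ lies in $S_+\tensor E_i$. Since
$E_i$ is free over $k$, the long exact sequence for Tor gives
$\Tor_l^S(Z_{i+1},k)\iso E_{i+1+l}$. By induction we obtain an equivariant
minimal resolution.

Let $S\tensor\widetilde E_\bullet$ be another one, and suppose that its
$i$-th syzygy has been identified with $Z_i$. By minimality,
$\widetilde E_i\to Z_i/S_+Z_i$ is an isomorphism. So the image of
$\widetilde E_i$ in $Z_i$ splits the sequences \eqref{eq:generators}, and it
therefore coincides with the image of $E_i$. This identifies
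$S\tensor\widetilde E_i$ with $S\tensor E_i$ over $Z_i$, and inductively the
resolutions are isomorphic. Finally, the case $j=0$, $i'=i$ of Theorem
\ref{thm:vanishing} shows that a graded equivariant automorphism of
$S\tensor E_i$ preserves $E_i$. As $E_i$ embeds in $Z_i$, an automorphism
which induces the identity on $Z_i$ is the identity. So the isomorphism is
unique. \qed

\section{A bundle on the Grassmannian of planes}\label{sec:planes}

In this section $k$ is algebraically closed of characteristic $p>0$, and $H$
is a group of order $p$.

\subsection{}\label{sub:formal}
A bounded complex $C$ of $kH$-modules is \emph{formal} if it is isomorphic to
$\bigoplus_jH^j(C)[-j]$ in the derived category of $kH$-modules.

\begin{lem}
  \begin{enumerate}
  \item[(a)] A direct summand of a formal complex is formal.
  \item[(b)] Let $C$ be a bounded complex of projective $kH$-modules with
    finite dimensional cohomology. If $C$ is formal, then $p$ divides
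    $\dim H^j(C)$ for every $j$.
  \end{enumerate}
\end{lem}

\begin{proof}
  $C$ is formal just when some morphism $\bigoplus_jH^j(C)[-j]\to C$ induces
  the identity on cohomology. Composing such a morphism with the inclusion
  of the cohomology of a summand, and with the projection onto that summand,
  gives (a).

  In (b), a shift of $H^j(C)$ is a summand of $C$, so
  $\Ext^l_{kH}(H^j(C),k)=0$ for large $l$. A Jordan block of size less than
  $p$ has non-zero Ext with $k$ in every degree. Thus $H^j(C)$ is free.
\end{proof}

\subsection{}\label{sub:projective}
For free actions, the next statement is well known; compare \cite{Nak}.

\begin{lem}
  Let $H$ act on a projective variety $X$, and let $\cM$ be an equivariant
  vector bundle whose fibre at each fixed closed point is a free
  $kH$-module. Then $\RG(X,\cM)$ is represented by a bounded complex of
  projective $kH$-modules.
\end{lem}

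\begin{proof}
  Use the \v Cech complex of a finite cover by $H$-stable affine open sets.
  It is enough to show that $M=\Gamma(\operatorname{Spec}B,\cM)$ is
  projective for each such open set $\operatorname{Spec}B$. For
  $\phi\in\End_B(M)$ put $\Tr\phi=\sum_{h\in H}h\phi h^{-1}$. The elements
  $f\in B^H$ for which $f\cdot1_M$ has the form $\Tr\phi$ make up an ideal
  $J$ of $B^H$.

  Let $x$ be a closed point of $\operatorname{Spec}B$. We may prescribe the
  values of $\phi$ on the fibres over the orbit of $x$. If the orbit is
  free, take the identity at $x$ and zero at the other points. If $x$ is
  fixed, its fibre is free, so we can take an endomorphism of the fibre
  whose conjugates under $H$ sum to the identity. In both cases
  $\psi=\Tr\phi$ is the identity on the fibre at $x$. The adjugate of $\psi$
  commutes with $H$, so
  $\Tr(\operatorname{adj}(\psi)\phi)=\det\psi\cdot1_M$. Thus $J$ contains a
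  function which does not vanish at $x$.

  Since $B$ is integral over $B^H$, it follows that $1\in J$. By Higman's
  criterion, $M$ is projective.
\end{proof}

\subsection{}\label{sub:nonformal}
Now suppose that $3\le m=\dim V\le p$. Let $H$ be generated by a unipotent
element of $\SL(V)$ with a single Jordan block; it has order $p$. Let $X$ be
the Grassmannian of planes in $V$, with tautological subbundle $\cR$ of rank
$2$, and put
\begin{equation*}
  \cE=\Wedge^2\cR\tensor\cR^{\tensor(p+m-2)}.
\end{equation*}

\begin{prop}
  The complex of $kH$-modules $\RG(X,\cE)$ is not formal.
\end{prop}

\begin{proof}
  For $j<p$ the functor $\Sym^j$ is a summand of the $j$-th tensor power,
  and it commutes with duality. So
  \begin{equation*}
    \cM=\Wedge^2\cR\tensor\Sym^{p-1}\cR\tensor\Sym^{m-1}\cR
  \end{equation*}
  is an equivariant summand of $\cE$. The group $H$ fixes exactly one plane
  in $V$, and acts on it by a Jordan block of size $2$. The $(p-1)$-st
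  symmetric power of this block is the regular representation, so the fibre
  of $\cM$ at the fixed point is free. By Lemmas \ref{sub:formal} and
  \ref{sub:projective}, it remains to find a cohomology group of $\cM$ whose
  dimension is prime to $p$.

  Write $\cO(1)=\Wedge^2\cR^*$. The canonical bundle of $X$ is $\cO(-m)$, so
  the top cohomology group $H^{2m-4}(X,\cM)$ is dual to the space of
  sections of
  \begin{equation}\label{eq:dual}
    \Sym^{p-1}\cR^*\tensor\Sym^{m-1}\cR^*\tensor\cO(1-m).
  \end{equation}
  Since $\cR$ has rank $2$, for $u,v\ge1$ there are exact sequences
  \begin{equation*}
    0\to\Sym^{u-1}\cR^*\tensor\Sym^{v-1}\cR^*\tensor\cO(1)
    \to\Sym^u\cR^*\tensor\Sym^v\cR^*\to\Sym^{u+v}\cR^*\to0.
  \end{equation*}
  Applying them $m-1$ times shows that \eqref{eq:dual} has a subbundle
  $\Sym^{p-m}\cR^*$, and that the quotient is filtered by bundles
  $\Sym^u\cR^*\tensor\cO(v)$ with $u\ge0$ and $v<0$. The sections of
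  $\Sym^u\cR^*\tensor\cO(v)$ form the module for $\GL(V^*)$ induced from the
  weight $(u+v,v,0^{m-2})$. As $m\ge3$, this weight is not dominant for
  $v<0$, and the module is then zero. For $v=0$ it is $\Sym^uV^*$. Therefore
  \begin{equation*}
    \dim H^{2m-4}(X,\cM)=\dim\Sym^{p-m}V^*=\binom{p-1}{m-1},
  \end{equation*}
  which is prime to $p$.
\end{proof}

\section{Small primes}\label{sec:small}

Until \ref{sub:conclusion}, $k$ is algebraically closed of characteristic $p$
with $0<p\le n-t$, and $F$ is the minimal graded free resolution of $A$. Let
$(v_i)$ and $(w_j)$ be the bases of $V$ and $W$ with
$x_{ij}=v_i\tensor w_j$.

\subsection{}\label{sub:submatrix}
Let $\mathbb{G}_m\le G$ act with weight $0$ on $v_1,\dots,v_{t+1}$ and on
$w_1,\dots,w_{t+p}$, and with weight $1$ on the other basis vectors. Denote
the part of weight zero by a superscript $0$. All weights on $S$ and on $K$
are non-negative. The ring $S^0$ is the polynomial ring of a generic
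$(t+1)\times(t+p)$ matrix, $A^0$ is its quotient by the $t\times t$ minors,
and the direct summand $K^0$ of $K$ is the Koszul complex of $A^0$.

Suppose that $G$ acts on $F$. Each $F_i$ then has a homogeneous $S$-basis of
weight vectors for $\mathbb{G}_m$, and their weights are non-negative because
$F_i/S_+F_i\iso H_i(K)$. So $F_i^0$ is free over $S^0$ on the basis vectors
of weight zero. Thus $F^0$ is the minimal resolution of $A^0$, and
$\GL_{t+1}\times\GL_{t+p}$ acts on it. If $F_i=S\tensor E_i$ equivariantly,
then $F_i^0=S^0\tensor E_i^0$. Consequently, for parts (a) and (b) of Theorem
\ref{thm:obstruction} we may assume that
\begin{equation}\label{eq:size}
  m=t+1=r+2,\qquad n=t+p=r+p+1.
\end{equation}

\subsection{Proof of Theorem \ref{thm:obstruction}(c)}
Let $p>t$, and let $H$ be generated by a unipotent element which acts as a
single Jordan block on the span of $v_1,\dots,v_{t+1}$ and fixes the other
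$v_i$. Then $H$ has order $p$. If $H$ acts on $F$, the equivariant
quasi-isomorphisms
\begin{equation}\label{eq:zigzag}
  F\tensor_Sk\longleftarrow
  \operatorname{Tot}(\Wedge^\bullet U\tensor F)\longrightarrow K
\end{equation}
show that $K$ is formal, since $F\tensor_Sk$ has zero differential.

Consider the summand of $K^0$ of weight $(2,1,\dots,1)$ for the diagonal
torus of $\GL_{t+p}$. By \eqref{eq:geometric} it is a shift of the complex
$\RG(X,\cE)$ of \ref{sub:nonformal}, formed for a space of dimension $t+1$.
It is formal by Lemma \ref{sub:formal}(a), and this contradicts Proposition
\ref{sub:nonformal}. \qed

\subsection{The fibre at a matrix of small rank}\label{sub:fibre}
Assume \eqref{eq:size}, and suppose that $G$ acts on $F$. Put
\begin{equation*}
  \bar m=\min(m,p),\qquad e=m-\bar m,\qquad
  \bar r=r-e=\bar m-2,\qquad \bar n=n-e=\bar r+p+1.
\end{equation*}
Let $\bar V$ and $\bar W$ be spanned by the $v_i$ and $w_j$ with $i,j>e$. Let
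$\bar S=\Sym(\bar V\tensor\bar W)$, and let $\bar A$ be its quotient by the
minors of size $\bar r+1$. Define $\varphi:S\to\bar S$ by sending the generic
matrix to
\begin{equation*}
  \begin{pmatrix} 1_e&0\\ 0&(x_{ij})_{i,j>e}\end{pmatrix},
\end{equation*}
and let $z:S\to k$ be the composite of $\varphi$ with $\bar S\to k$. For an
$S$-module $M$, write $M(z)$ for the fibre $M\tensor_{S,z}k$.

Let $T_0\iso\mathbb{G}_m^e$ be the torus which, for $i\le e$, scales $v_i$ by
$\tau_i$ and $w_i$ by $\tau_i^{-1}$. Let $\bar T$ be the diagonal torus of
$\GL(\bar W)$. Both $\varphi$ and $z$ are equivariant for
$\GL(\bar V)\times T_0\times\bar T$, where $T_0$ acts trivially on $\bar S$.
Define $C$ to be the part of $F(z)$ on which $T_0$ acts trivially and
$\bar T$ acts with weight
\begin{equation*}
  \omega=(2,1^{\bar n-1}).
\end{equation*}
It is a complex of $\GL(\bar V)$-modules.

\begin{lem}
  Let $\bar X$ be the Grassmannian of planes in $\bar V$, and let
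  $\cE=\Wedge^2\cR\tensor\cR^{\tensor(p+\bar m-2)}$ on $\bar X$. Then
  $C\iso\RG(\bar X,\cE)[\bar n+1]$, equivariantly for $\GL(\bar V)$.
\end{lem}

\begin{proof}
  Let $\delta$ be the leading $e\times e$ minor, and let $B$ be the algebra
  generated by $\delta^{-1}$ and the $x_{ij}$ with $\min(i,j)\le e$. Then
  $S[\delta^{-1}]$ is a polynomial ring over $B$ in the entries of the Schur
  complement of the leading block. Row and column operations show that $I_t$
  becomes the ideal of minors of size $t-e$ of that complement. Thus
  \begin{equation*}
    S[\delta^{-1}]\iso B\tensor\bar S,\qquad
    A[\delta^{-1}]\iso B\tensor\bar A,
  \end{equation*}
  and $\varphi$ is induced by a homomorphism $B\to k$. It follows that
  $A\tensor_S\bar S=\bar A$ and that $\Tor_l^S(A,\bar S)=0$ for $l>0$.

  So $F\tensor_S\bar S$ is an equivariant free resolution of $\bar A$. As in
  \eqref{eq:zigzag}, $F(z)$ is equivariantly quasi-isomorphic to the Koszul
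  complex of $\bar A$. The weight $\omega$ part of the latter has internal
  degree $\bar n+1$, and the weight $\omega$ part of
  $\Wedge^{\bar n+1}(\cR\tensor\bar W)$ is $\cE$. Now apply
  \eqref{eq:geometric}.
\end{proof}

\subsection{}\label{sub:two-terms}
The resolution $F\tensor_S\bar S$ need not be minimal. The weight $\omega$
has been chosen so that this causes no difficulty.

\begin{lem}
  There is an exact sequence $0\to C'\to C\to C''\to0$ of complexes of
  $\GL(\bar V)$-modules with the following properties.
  \begin{enumerate}
  \item[(a)] $C'$ is concentrated in homological degree $p+2$, and
    $\dim C'\le\dim D^p\bar V$.
  \item[(b)] $C''$ is concentrated in homological degree $p+2-\bar r$. If
    $p=2$, then $\SL(\bar V)$ acts trivially on $C''$.
  \end{enumerate}
  In particular, the differential of $C$ is zero.
\end{lem}

\begin{proof}
  Since $m-t=1$, Proposition \ref{sub:filtrations}(b) applies. The
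  partitions in $\cP$ have at most two rows and at most $p+1$ columns. Hence
  $F_0=S$, and for $i\ge1$ the generators of $F_i$ have degree $i+r$ or
  $i+2r$. Let $F_i'\subset F_i$ be generated by the elements of degree at
  most $i+r$. By minimality $F'$ is a subcomplex of $F$, and it is
  $G$-stable. Put $F''=F/F'$. Each of $F_i'$ and $F_i''$ is free and is
  generated in a single degree, so for $i\ge1$ there are equivariant
  isomorphisms
  \begin{equation*}
    F_i'\iso S\tensor E_{i,i+r},\qquad F_i''\iso S\tensor E_{i,i+2r}.
  \end{equation*}
  The sequence $0\to F'(z)\to F(z)\to F''(z)\to0$ is exact. Define $C'$ and
  $C''$ by taking the same weight space as for $C$.

  Write a weight of $G$ as $(\alpha,\bar\alpha;\beta,\bar\beta)$, where
  $\alpha,\beta\in\Z^e$ are the first $e$ entries for $V$ and for $W$. A
  weight space of $E_{i,d}$ contributes to $C'$ or $C''$ exactly when
  $\alpha=\beta$ and $\bar\beta=\omega$, and then
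  \begin{equation}\label{eq:degree}
    d=|\alpha|+\bar n+1.
  \end{equation}
  Such a weight occurs in $\Delta_{\mu^+}V\tensor\nabla_{\mu^\dagger}W$ for
  some $\mu\in\cP_{i,d}$, and $\mu$ is not empty. We use the bounds on the
  entries of weights from \ref{sub:cauchy}, noting that the first part of
  $\mu^\dagger$ is the number of rows of $\mu$.

  Suppose that $s(\mu)=1$, so that the weight contributes to $C'$. Since
  $\omega$ has an entry $2$, the partition $\mu$ has two rows. Then $\mu^+$
  has $m$ rows, and every entry of $\alpha$ is at least $1$. By
  \eqref{eq:degree} we get $i=d-r\ge n+1-r=p+2$. This forces $\mu=(p+1,1)$
  and $i=p+2$, and then
  \begin{equation*}
    \Delta_{\mu^+}V\tensor\nabla_{\mu^\dagger}W
    =(D^pV\tensor\det V)\tensor(W\tensor\det W).
  \end{equation*}
  In this module the conditions $\bar\beta=\omega$ and $\alpha=\beta$ give
  $\alpha=\beta=(1^e)$, and they define a subspace of dimension
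  $\dim D^p\bar V$. This proves (a).

  Suppose that $s(\mu)=2$, so that the weight contributes to $C''$. Then
  $\mu^+=(\mu_1,\mu_2,2^r)$, so the entries of $\alpha$ are at least $2$,
  while those of $\beta$ are at most $2$. Thus $\alpha=\beta=(2^e)$, and
  \eqref{eq:degree} gives
  \begin{equation*}
    i=d-2r=\bar n+1-2\bar r=p+2-\bar r.
  \end{equation*}
  If $p=2$, then $\bar r=0$ and $i=4$. So $\mu=(2,2)$ and
  $\Delta_{\mu^+}V=(\det V)^{\tensor2}$. This proves (b).

  If $\bar r=0$, then $C$ lies in a single degree. If $\bar r>0$, it lies in
  two degrees, and its term in the higher degree is the subcomplex $C'$.
  Either way, its differential is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:obstruction}(a) and (b)}
By \ref{sub:submatrix} we may assume \eqref{eq:size}.

Let $p$ be odd, and suppose that $G$ acts on $F$. Then $3\le\bar m\le p$.
Lemmas \ref{sub:fibre} and \ref{sub:two-terms} show that $\RG(\bar X,\cE)$ is
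formal for every subgroup of order $p$ in $\GL(\bar V)$. This contradicts
Proposition \ref{sub:nonformal}. So (b) holds, and with it (a) for odd $p$.

Let $p=2$, and suppose that $F$ is an equivariant minimal resolution. Now
$\bar m=2$ and $\bar X$ is a point, so the two lemmas give
$C=C_4\iso\bar V\tensor\bar V$ as an $\SL(\bar V)$-module. Since
\begin{equation*}
  F_4=(S\tensor E_{4,4+r})\oplus(S\tensor E_{4,4+2r})
\end{equation*}
equivariantly, we have $C_4\iso C_4'\oplus C_4''$. Here $\dim C_4'\le3$, so
$C_4''$ is a non-zero summand of $\bar V\tensor\bar V$ with trivial action.
But $\bar V\tensor\bar V$ is free for the group of order $2$ generated by a
transvection, and has no such summand. \qed

\subsection{End of the proof of Theorem \ref{thm:main}}
\label{sub:conclusion}
Existence and uniqueness were proved in \ref{sub:construction}. Now let $k$
be a commutative ring in which $(n-t)!$ is not invertible. Some maximal ideal
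contains a prime $p\le n-t$, so $k$ maps to an algebraically closed field
$k'$ of characteristic $p$. An equivariant minimal resolution over $k$,
together with $A$, is an exact complex of projective $k$-modules which is
bounded on the right. It is therefore split over $k$, and remains exact after
tensoring with $k'$. This contradicts Theorem \ref{thm:obstruction}(a). \qed

\begin{rems}
  \begin{enumerate}
  \item The smallest case of Theorem \ref{thm:obstruction}(a) is that of the
    $2\times2$ minors of a $3\times4$ matrix in characteristic $2$. The
    smallest case of (b) and (c) is that of the $2\times2$ minors of a
    $3\times5$ matrix in characteristic $3$. For the $2\times2$ minors of a
    $3\times(p+2)$ matrix with $p$ odd, the complex $K_{(p+3)}$ has homology
    in two adjacent degrees, and the obstruction is its class in the second
    cohomology group $H^2(G,E_{p+1,p+3}^*\tensor E_{p+2,p+3})$.
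  \item Over an algebraically closed field of odd characteristic, Theorems
    \ref{thm:main} and \ref{thm:obstruction}(b) show that $G$ acts on $F$ if
    and only if $A$ has an equivariant minimal resolution. In characteristic
    $2$ our argument uses the $G$-stable spaces of generators, and we do not
    determine when the weaker kind of action exists.
  \end{enumerate}
\end{rems}

\end{document}
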